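\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}

\begin{document}
\title[A residue formula for Andrews-Gordon Wronskians]
{A residue formula for Wronskians of Andrews-Gordon series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milas, Mortenson and Ono attached a quotient of Wronskians to the
Andrews-Gordon series of modulus $2k+1$. They proved that it is a modular
form of weight $2k$, found when it vanishes, and showed that it gives the
supersingular $j$-invariants in characteristic $p$ when $2k+1=p$ is prime.
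We use the residue theorem to write this quotient as an explicit polynomial
in Eisenstein series, and we read off all three results from the formula.
The proof needs no representation theory, no modular transformation law for
the Andrews-Gordon series, and no congruences between determinants.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The characters of a rational conformal field theory typically span a
representation of $\SL_2(\Z)$, and so their Wronskians are a source of
modular forms. Milas, Mortenson and Ono \cite{MMO} discovered that the forms
arising from the $(2,2k+1)$ Virasoro minimal models behave much like
Eisenstein series. In particular, they detect supersingular elliptic curves.
Here we give a short proof of their results by computing these forms.

We first fix notation. Let $k\geq 2$ be an integer, and put $N:=2k+1$. For
$z$ in the upper half-plane $\mathbb{H}$, write $q^r:=e^{2\pi i rz}$,
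$D:=\frac{1}{2\pi i}\frac{d}{dz}$ and
$\eta:=q^{1/24}\prod_{n\geq1}(1-q^n)$. The characters in question are the
normalized Andrews-Gordon series
\begin{equation}\label{ch}
\ch_{s,k}:=q^{a_s}\prod_{1\leq n\not\equiv 0,\pm s\pmod N}\frac1{1-q^n},
\qquad a_s:=\frac{(N-2s)^2}{8N}-\frac1{24},
\end{equation}
where $1\leq s\leq k$. Consider the two Wronskians
$$
W_k:=\det\big(D^{r-1}\ch_{s,k}\big)_{1\leq r,s\leq k},\qquad
W_k':=\det\big(D^{r}\ch_{s,k}\big)_{1\leq r,s\leq k}.
$$
Let $\calW_k$ and $\calW_k'$ be their multiples with leading coefficient $1$
(with $\calW_k':=0$ if $W_k'=0$), and set
$$
\calF_k(z):=\calW_k'/\calW_k.
$$
We write $M_w$ for the space of holomorphic modular forms of weight $w$ on
$\SL_2(\Z)$. The next three theorems are those of \cite{MMO}.

\begin{theorem}\label{modular}
For every $k\geq2$, we have $\calW_k=\eta^{2k(k-1)}$ and
$\calF_k\in M_{2k}$.
\end{theorem}

\begin{theorem}\label{vanish}
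We have $\calF_k=0$ if and only if $k=6t^2-6t+1$ for an integer $t\geq2$.
\end{theorem}

The third concerns divisor polynomials. Let $B_{2n}$ denote the Bernoulli
numbers, and let
$$
E_{2n}:=1-\frac{4n}{B_{2n}}\sum_{r\geq1}\sum_{d\mid r}d^{2n-1}q^r,\qquad
\Delta:=\frac{E_4^3-E_6^2}{1728},\qquad j:=\frac{E_4^3}{\Delta}.
$$
Write an even weight $w\geq4$ as $w=12m+4\delta+6\epsilon$, with
$\delta\in\{0,1,2\}$ and $\epsilon\in\{0,1\}$. For $f\in M_w$ there is a
unique polynomial $\widetilde F(f,x)$ of degree at most $m$ with
\begin{equation}\label{factor}
f=\Delta^mE_4^{\delta}E_6^{\epsilon}\,\widetilde F(f,j).
\end{equation}
The \emph{divisor polynomial} of $f$ is
$F(f,x):=x^{\delta}(x-1728)^{\epsilon}\widetilde F(f,x)$. Finally, let
$S_p(x):=\prod_E(x-j(E))$, where $E$ runs over the isomorphism classes of
supersingular elliptic curves over $\overline{\mathbb F}_p$.

\begin{theorem}\label{super}
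Suppose that $p=2k+1\geq5$ is prime. Then $\calF_k$ is nonzero, its
coefficients are $p$-integral, and
$$
F(\calF_k,x)\equiv S_p(x)\pmod p.
$$
\end{theorem}

We derive these theorems from one identity. For $n\geq1$, put
\begin{equation}\label{gamma}
G_n:=\frac{B_{2n}}{2n\cdot(2n)!}\,E_{2n},\qquad
\gamma_n:=\Big((4^n-1)\Big(\frac N3\Big)^n-N\Big)G_n.
\end{equation}
Notice that $\gamma_1=0$, so $E_2$ drops out. With $[x^k]$ denoting the
coefficient of $x^k$, define
\begin{equation}\label{Phi}
\Phi_k:=[x^k]\exp\Big(\sum_{n\geq2}\gamma_nx^n\Big)
=\sum_{2m_2+3m_3+\dots+km_k=k}\ \prod_{n=2}^k\frac{\gamma_n^{m_n}}{m_n!}.
\end{equation}

\begin{theorem}\label{formula}
For every $k\geq2$, we have
$$
\frac{W_k'}{W_k}=\frac{(2k)!}{(-2N)^k}\cdot\Phi_k.
$$
\end{theorem}

The right side is visibly modular. When $N=p$ is prime, the only term of
(\ref{Phi}) that survives modulo $p$ is $\gamma_k$, which is a multiple of
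$E_{p-1}$. This explains Theorem~\ref{super}.

\begin{example}
We have $\Phi_2=-\frac{11}{864}E_4$ and $\Phi_3=\frac{17}{3888}E_6$. For
$k=6$, normalizing
$\Phi_6=\gamma_6+\gamma_2\gamma_4+\frac12\gamma_3^2+\frac16\gamma_2^3$ gives
$$
\calF_6=\frac{169971E_4^3+193504E_6^2}{363475},
$$
in agreement with the computation in \cite[\S3.2]{Leitner}. Hence
$F(\calF_6,x)\equiv x-5=S_{13}(x)\pmod{13}$.
\end{example}

In \cite{MMO}, Theorems~\ref{modular}--\ref{super} require three separate
arguments. The first rests on Milas's work on differential equations for
Virasoro characters (see, for example, \cite{Milas1, Milas2}). The second
dissects Euler's pentagonal series, a method extended to other models in
\cite{Milas3}. The third compares expansions of the two determinants by
minors modulo $p$, and then applies Deligne's theorem on $E_{p-1}$.
Representation theory can be avoided in the first argument. One starts
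instead from the transformation law of the characters under $\SL_2(\Z)$,
rewrites the Wronskians with Serre derivatives, and uses the valence formula
to show that $W_k$ has no zeros (see \cite{Mason} and
\cite[\S3.2]{Leitner}). That route leaves the other two arguments as they
are, and it gives no closed formula.

The proof below uses only Jacobi's triple product and the basic properties
of elliptic functions to reach Theorem~\ref{formula}. As in \cite{MMO}, the
passage to supersingular curves is made by the von Staudt-Clausen and
Deligne theorems.

We have not found Theorem~\ref{formula} in the literature, but its
ingredients are well known. Proving theta identities by summing residues is
a classical method, used for example by Farkas and Kopeliovich \cite{FK} and
by Liu \cite{Liu}. Trading derivatives in $z$ for Taylor coefficients in an
elliptic variable is standard in the theory of Jacobi forms \cite{EZ}. The
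closest formula is due to Amdeberhan, Ono and Singh \cite{AOS}, who used the
quintuple product to write $D^n\eta/\eta$ as a sum over partitions of
products of Eisenstein series. Their generating function is the source of
the factor $4^n-1$ in (\ref{gamma}).

Section~\ref{prelim} collects the classical facts that we use.
Theorems~\ref{formula} and~\ref{modular} are proved in
Section~\ref{operators}, Theorem~\ref{vanish} in Section~\ref{vanishing},
and Theorem~\ref{super} in Section~\ref{congruences}. For completeness,
Section~\ref{deligneproof} contains a proof of Deligne's theorem.

\section{Preliminaries}\label{prelim}

\subsection{Classical theta functions}

Fix $z\in\mathbb H$, and let $\Lambda:=2\pi i(\Z+\Z z)$. For an odd integer
$M\geq1$, we say that an entire function $f(u)$ has \emph{degree} $M$ if
$$
f(u+2\pi i)=-f(u)\qquad\text{and}\qquad
f(u+2\pi iz)=-q^{-M/2}e^{-Mu}f(u).
$$
In this case $f(-u)$ also has degree $M$. For $s\in\Z$, the series
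$$
\theta_{M,s}(u):=\sum_{n\in\Z}(-1)^nq^{\nu_n^2/(2M)}e^{\nu_nu},
\qquad \nu_n:=Mn+\frac M2-s,
$$
has degree $M$, as one sees by shifting $n$ by $1$.

Jacobi's triple product identity \cite[Theorem 2.8]{Andrews} states that
$$
\sum_{n\in\Z}(-1)^nq^{n(n+1)/2}y^n
=\prod_{n\geq1}(1-q^n)(1-q^ny)(1-q^{n-1}y^{-1})\qquad(y\neq0).
$$
Replacing $(q,y)$ by $(q^M,q^{-s})$, with $M=N$ and with $M=3$, gives
\begin{equation}\label{values}
\theta_{N,s}(0)=\eta\cdot\ch_{s,k}\quad(1\leq s\leq k),
\qquad \theta_{3,1}(0)=\eta.
\end{equation}
Taking $y=e^u$ instead gives
$$
T(u):=\frac{\theta_{1,0}(u)}{\eta^3}
=2\sinh(u/2)\prod_{n\geq1}\frac{(1-q^ne^u)(1-q^ne^{-u})}{(1-q^n)^2}.
$$
Thus $T$ is odd and has degree $1$. Its zeros are simple, and they are the
points of $\Lambda$. Near $u=0$, the logarithm of $T(u)/u$ is
$$
\sum_{n\geq1}\frac{B_{2n}u^{2n}}{2n\cdot(2n)!}
-2\sum_{d,r\geq1}\frac{q^{dr}}{d}\big(\cosh(du)-1\big).
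$$
Collecting powers of $u$ yields the familiar expansion
\begin{equation}\label{logT}
T(u)=u\exp\Big(\sum_{n\geq1}G_nu^{2n}\Big).
\end{equation}

\begin{lemma}\label{theta}
The following are true.
\begin{enumerate}
\item If $f$ has degree $N=2k+1$, then $[u^{2k}]\,(u/T(u))^Nf(u)=0$.
\item If $m\geq1$ is odd, then $T(2mu)/T(mu)$ has degree $3m^2$.
\item {\rm (Quintuple product identity)} We have
$$
\theta_{3,1}(u)+\theta_{3,1}(-u)=\eta\cdot T(2u)/T(u).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $f/T^N$ is elliptic for $\Lambda$ and has no poles outside
$\Lambda$. Hence its residue at $0$ vanishes.

(2) The quotient is entire. For an integer $l\geq1$, the shifts
$u\mapsto u+2\pi i$ and $u\mapsto u+2\pi iz$ multiply $T(lu)$ by $(-1)^l$
and $(-1)^lq^{-l^2/2}e^{-l^2u}$ respectively. Take $l=2m$ and $l=m$.

(3) The difference $f$ of the two sides is even and has degree $3$, and
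$f(0)=0$ by (\ref{values}). So $f/T^3$ is an elliptic function with at most
one simple pole modulo $\Lambda$, and is therefore constant. Being odd, it
is zero.
\end{proof}

\subsection{Eisenstein series modulo $p$}

Let $p\geq5$ be prime, and let $\Z_{(p)}$ be the ring of $p$-integral
rational numbers. Congruences between $q$-series are taken in
$\Z_{(p)}[[q]]$. By the von Staudt-Clausen theorem, $B_{2n}\in\Z_{(p)}$ for
$2\leq 2n<p-1$, and $pB_{p-1}\equiv-1\pmod p$. Together with Wilson's
theorem, this shows for $p=2k+1$ that
\begin{equation}\label{staudt}
G_n\in\Z_{(p)}[[q]]\ \ (n<k),\qquad pG_k\equiv-1,\qquad
E_{p-1}\equiv1\pmod p.
\end{equation}
We use Deligne's theorem in the following form (see \cite{KZ}, or
Section~\ref{deligneproof}).

\begin{theorem}[Deligne]\label{deligne}
Let $p\geq5$ be prime. If $f\in M_{p-1}$ has $p$-integral coefficients and
$f\equiv E_{p-1}\pmod p$, then $F(f,x)\equiv S_p(x)\pmod p$.
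\end{theorem}

\section{A differential operator and the proofs of
Theorems~\ref{formula} and~\ref{modular}}\label{operators}

The idea is to read Lemma~\ref{theta}\,(1) as a differential equation for
the characters.

\begin{proof}[Proof of Theorem~\ref{formula}]
The exponents $a_s$ are distinct, so their Vandermonde determinant $V$ is
nonzero. With $a:=a_1+\dots+a_k$, we have
\begin{equation}\label{leading}
W_k=Vq^{a}\big(1+O(q)\big),\qquad
W_k'=Vq^{a}\big(a_1\cdots a_k+O(q)\big).
\end{equation}
In particular, $W_k\neq0$.

For $y$ holomorphic on $\mathbb H$, define a formal power series $C(y)$ in
$u$, and a function $L(y)$ on $\mathbb H$, by
\begin{equation}\label{L}
C(y):=\sum_{n\geq0}\frac{(2Nu^2)^n}{(2n)!}D^ny,\qquad
L(y):=\frac1\eta\,[u^{2k}]\Big(\frac{u}{T(u)}\Big)^NC(\eta y).
\end{equation}
Then $L=A_kD^k+\dots+A_1D+A_0$ is a linear differential operator, with
$A_k=(2N)^k/(2k)!$.

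We have $C(q^r)=q^r\cosh(u\sqrt{2Nr})$. Apply this termwise to the theta
series in (\ref{values}), which converge locally uniformly. With
$\lambda:=\sqrt{N/3}$, we obtain
$$
C(\eta\cdot\ch_{s,k})=\frac{\theta_{N,s}(u)+\theta_{N,s}(-u)}2,\qquad
C(\eta)=\frac{\theta_{3,1}(\lambda u)+\theta_{3,1}(-\lambda u)}2.
$$
The first function has degree $N$, so $L(\ch_{s,k})=0$ by
Lemma~\ref{theta}\,(1). The second is evaluated by Lemma~\ref{theta}\,(3),
which gives
\begin{equation}\label{residue}
A_0=L(1)=[u^{2k}]\Big(\frac u{T(u)}\Big)^N
\frac{T(2\lambda u)}{2T(\lambda u)}=\Phi_k.
\end{equation}
The last equality holds because, by (\ref{logT}), the series in the middle
is
$$
\exp\Big(\sum_{n\geq1}\big((2\lambda)^{2n}-\lambda^{2n}-N\big)G_nu^{2n}\Big)
=\exp\Big(\sum_{n\geq2}\gamma_nu^{2n}\Big).
$$

Now substitute $A_kD^k\ch_{s,k}=-\sum_{r<k}A_rD^r\ch_{s,k}$ in the last row
of $W_k'$. The terms with $r\geq1$ repeat earlier rows, so only $r=0$
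contributes. Moving that row to the top gives $A_kW_k'=(-1)^kA_0W_k$, which
is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modular}]
Since $\gamma_n\in M_{2n}$ for $n\geq2$, every term of (\ref{Phi}) lies in
$M_{2k}$. By Theorem~\ref{formula}, so does $\calF_k$.

The evaluation of $\calW_k$, which is not needed later, comes from the
coefficient $A_{k-1}$. Inserting $(u/T)^N=1-NE_2u^2/24+\cdots$ and
$D\eta/\eta=E_2/24$ in (\ref{L}), and using Abel's identity, we find
$$
\frac{DW_k}{W_k}=-\frac{A_{k-1}}{A_k}
=\big(k(2k-1)-k\big)\frac{E_2}{24}=2k(k-1)\frac{D\eta}{\eta}.
$$
Hence $W_k$ is a constant multiple of $\eta^{2k(k-1)}$.
\end{proof}

\section{The Vanishing of $\calF_k(z)$}\label{vanishing}

\begin{proof}[Proof of Theorem~\ref{vanish}]
The condition $k=6t^2-6t+1$ says that $N=3m^2$ with $m=2t-1$ odd, and
$t\geq2$ corresponds to $k\geq2$.

If $N=3m^2$, then $\lambda=m$, and $T(2\lambda u)/T(\lambda u)$ has degree
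$N$ by Lemma~\ref{theta}\,(2). So (\ref{residue}) vanishes by
Lemma~\ref{theta}\,(1), and $\calF_k=0$. Conversely, if $\calF_k=0$, then
some $a_s$ is zero by (\ref{leading}). This means that $N=3(N-2s)^2$.
\end{proof}

\begin{remark}
This proof bypasses the partition identities of \cite[Theorem 1.4]{MMO}. In
the present notation, the dissection by which they are proved there is
brief. Let $N=3m^2$ with $m=2t-1$. In
$\eta=\sum_l(-1)^lq^{(6l+1)^2/24}$, write $l=mn+r$ with $|r|<t$ to get
$$
\eta=\sum_{|r|<t}(-1)^r\,\theta_{N,\,m(3t-3r-2)}(0).
$$
Let $P_N(s;n)=P_N(N-s;n)$ count the partitions of $n$ with no part congruent
to $0$ or $\pm s$ modulo $N$. Dividing by $\eta$ and using the triple
product gives those identities in the form
$$
\sum_{|r|<t}(-1)^rP_N\Big(m(3t-3r-2);\,n-\frac{r(3r+1)}2\Big)=0
\qquad(n\geq1).
$$
\end{remark}

\section{Supersingular Polynomial Congruences}\label{congruences}

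\begin{proof}[Proof of Theorem~\ref{super}]
Here $N=p$, and for $n\geq2$ we have
$$
(4^n-1)(p/3)^n-p\equiv-p\pmod{p^2}.
$$
By (\ref{staudt}), it follows that $\gamma_n\equiv0\pmod p$ for $2\leq n<k$,
and that $\gamma_k\equiv1\pmod p$. The factorials in (\ref{Phi}) are prime
to $p$. Therefore $\Phi_k$ is $p$-integral, and
$$
\Phi_k\equiv\gamma_k\equiv1\pmod p.
$$
In particular, the constant term of $\Phi_k$ is congruent to $1$, and by
Theorem~\ref{formula} we obtain $\calF_k$ on dividing $\Phi_k$ by this term.
Thus $\calF_k\equiv1\equiv E_{p-1}\pmod p$, and Theorem~\ref{deligne}
applies.
\end{proof}

\section{A proof of Deligne's theorem}\label{deligneproof}

The proofs above are complete. We add this section to show that
Theorem~\ref{deligne} is itself a short residue calculation. The argument is
a variant of that of Kaneko and Zagier \cite{KZ}.

Write $p-1=2k=12m+4\delta+6\epsilon$ as in (\ref{factor}). We use two
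textbook facts \cite[Theorem V.4.1]{Silverman}. First, an elliptic curve
$Y^2=g(X)$ over $\overline{\mathbb F}_p$, with $g$ cubic, is supersingular
if and only if $[X^{p-1}]\,g(X)^k=0$. Second,
$\deg S_p=m+\delta+\epsilon$.

\begin{proof}[Proof of Theorem~\ref{deligne}]
The Weierstrass function of $\Lambda$ is
$$
\wp(u)=u^{-2}-\sum_{n\geq2}2n(2n-1)G_nu^{2n-2}.
$$
It satisfies $(\wp'/2)^2=g(\wp)$, where
$g(X):=X^3-\frac{E_4}{48}X+\frac{E_6}{864}$. Put
$H:=[X^{p-1}]\,g(X)^k$, an element of $\Z_{(p)}[E_4,E_6]$ of weight $p-1$.
The residue of $\wp^n\wp'$ at $u=0$ is $-2$ if $n=-1$, and is $0$ for every
other integer $n$. Applying this to $g(\wp)^k\wp^{-p}\wp'$ gives
$$
H=[u^{2k}]\Big(-\frac{u\wp'}{2\wp}\Big)^p.
$$
By (\ref{staudt}), there is a polynomial $R(u)$ over $\Z_{(p)}[[q]]$, with
$R(0)=1$, such that
$$
-\frac{u\wp'}{2\wp}=R(u)+2k^2(2k-1)G_ku^{2k}+O(u^{2k+2}).
$$
Since $R(u)^p\equiv1$ modulo $(p,u^p)$, we conclude that
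$$
H\equiv2k^2(2k-1)\cdot pG_k\equiv1\equiv f\pmod p.
$$

For $0\leq r\leq m$, the form $\Delta^mE_4^\delta E_6^\epsilon j^r$ has
integer coefficients and leading term $q^{m-r}$. So the coefficients of a
divisor polynomial are fixed integer linear combinations of Fourier
coefficients. Hence $F(f,x)\equiv F(H,x)\pmod p$, and this reduction is
monic of degree $m+\delta+\epsilon=\deg S_p$.

Finally, (\ref{factor}) for $H$ is an identity in the polynomial ring
$\Z_{(p)}[E_4,E_6]$. Every elliptic curve over $\overline{\mathbb F}_p$
arises from $Y^2=g(X)$ by specializing $E_4$ and $E_6$ with $\Delta\neq0$,
and then $j$ specializes to its $j$-invariant. If the curve is
supersingular, then $H$ specializes to $0$, so its $j$-invariant is a root
of $F(H,x)$ modulo $p$. Thus $S_p(x)$ divides this reduction. Both are monic
of the same degree, so they are equal.
\end{proof}

\end{document}
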